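\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\ee}{\varepsilon}
\newcommand{\hh}{\mathsf h}
\newcommand{\HH}{\mathsf H}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[GWP for the periodic Hartree equation]{Global well-posedness at a non-conserved critical regularity for the periodic Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing Hartree equation with interaction $|x|^{-\gamma}$ on a rectangular torus $\T^d$, $d\ge5$, is globally well-posed for all data in the critical Sobolev space $H^{\gamma/2-1}(\T^d)$, provided that $\gamma<4$ is close enough to $4$. The data may have infinite energy, and no conservation law controls the critical norm. We assume no a priori bound, smallness or symmetry.

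\vspace{0.1cm}\noindent
\textbf{Keywords}: Hartree equation, global well-posedness, critical regularity, torus

\noindent
\textit{Mathematics Subject Classification (2020):} 35Q55, 35R01, 42B37
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the defocusing Hartree equation on a rectangular torus of dimension $d\ge5$:
\begin{align}\label{H}
\begin{cases}
(i\partial_t+\Delta)u=F(u):=(W*|u|^2)u, & t\in\R,\ x\in\T^d,\\
u(0)=u_0 .
\end{cases}
\end{align}
After rescaling the coordinates, we take $\T^d=\R^d/2\pi\Z^d$ and $\Delta=\sum_j\theta_j\partial_j^2$ with arbitrary $\theta_j>0$. Convolution with $W$ is the Fourier multiplier of a smooth even symbol $w$ such that
\begin{align}\label{W}
w\ge0,\qquad w(0)=0,\qquad |\partial^aw(\xi)|\lesssim_a(1+|\xi|)^{\gamma-d-|a|},\qquad 2<\gamma<4 .
\end{align}
The main example is the periodic Riesz potential $|x|^{-\gamma}$. The condition $w(0)=0$ is a normalization, since adding a constant to $W$ only rotates the phase of $u$.

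\subsection{Setup of the equation}
Smooth solutions conserve the mass $\norm{u}_{L^2}^2$ and the energy
\begin{align*}
E(u)=\int_{\T^d}\sum_j\theta_j|\partial_ju|^2+\frac12(W*|u|^2)|u|^2\,dx .
\end{align*}
On $\R^d$ the equation with $W=|x|^{-\gamma}$ has a scaling symmetry that preserves the $\dot H^s$ norm, where
\begin{align*}
s:=\frac\gamma2-1\in(0,1).
\end{align*}
This is the \emph{critical} regularity. Since it lies strictly between those of the mass and the energy, the problem is called \emph{intercritical}. The mass does not bound the $H^s$ norm, and the energy of a general datum in $H^s$ is infinite. The same is true of the quintic NLS in two dimensions and of the cubic NLS in three, for which $s=\frac12$. For all these equations the basic question is whether the critical norm can become infinite in finite time.

\subsection{History and related works}

\subsubsection{Results in $\R^d$}
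Kenig and Merle \cite{KM} proved that solutions of the defocusing cubic NLS on $\R^3$ scatter \emph{if} they stay bounded in $\dot H^{1/2}$. Murphy \cite{Mu} and Yu \cite{Yu} obtained the corresponding conditional theorems in higher dimensions and in the plane. For the energy-critical Hartree equation $\gamma=4$, where conservation of energy supplies the bound, see \cite{MXZ}.

Unconditional results below the energy space go back to Bourgain \cite{B98} and to the $I$-method \cite{CKSTT}. Dodson \cite{D1} reached all subcritical exponents for radial data and algebraic powers. Su and Zhao \cite{SZ} recently removed the symmetry assumption on $\R^3$, and Wang \cite{Wa} removed it on $\R^2$. General powers are treated, above a higher threshold, in \cite{MMSZ}. At the critical scaling there are results in $L^p$-based spaces \cite{D2}. Chen, Shen, Su, Wu and Zhao \cite{CSSWZ} have proved scattering for the cubic NLS with arbitrary radial data in $\dot H^{1/2}(\R^3)$. The proofs in \cite{D1,SZ,Wa} use the fact that a fast wave crosses the low-frequency part of the solution only once.

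\subsubsection{Results in $\T^d$}
The periodic theory rests on the Strichartz estimates of \cite{B93,BD,KV} and on the function spaces of Herr, Tataru and Tzvetkov \cite{HTT}. For the energy-critical NLS, large data were treated by Ionescu and Pausader \cite{IP} on $\T^3$ and by Kwak \cite{Kw} in high dimensions.

In the intercritical range, Yu and Yue \cite{YY} proved that a solution of the defocusing quintic NLS on $\T^2$ is global if its $H^{1/2}$ norm stays bounded on bounded time intervals. Song and Zhang \cite{SoZ} studied the analogous problem for the cubic NLS on $\T^3$. The Euclidean methods do not remove this hypothesis. On a torus, a wave of frequency $K$ can cross the low-frequency part about $K$ times in unit time, and it partly refocuses at rational times.

\subsection{Main result}
\begin{thm}[Global well-posedness of \eqref{H}]\label{main}
For each $d\ge5$ there is $\gamma_d\in(3,4)$ with the following property. Let $\gamma_d<\gamma<4$, let $W$ satisfy \eqref{W}, and put $s=\frac\gamma2-1$. On any rectangular torus, every $u_0\in H^s(\T^d)$ gives rise to a unique global solution $u\in C(\R;H^s(\T^d))$ of \eqref{H}, in the sense of Definition \ref{sol}. For every $T<\infty$ the map $u_0\mapsto u$ is continuous from $H^s(\T^d)$ to $X^s([-T,T])$. If $u_0\in H^r$ with $r>s$, then $u\in C(\R;H^r)$.
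\end{thm}

In particular, for these equations the bound that is assumed in \cite{YY} holds for every datum. To our knowledge, this is the first unconditional large data theorem for a nonlinear Schr\"odinger type equation on a compact manifold in an intercritical scale-invariant Sobolev space.

The theorem does not remove the hypothesis for the quintic NLS on $\T^2$ itself, and we do not know how to do so. Our proof needs $d>4$ in order to sum over the rational refocusing times. It also needs a polynomial nonlinearity, and no intercritical power is polynomial in these dimensions, which is why we work with \eqref{H}. Finally, the value of $\gamma_d$ that we obtain is very close to $4$. We have not tried to optimize it.

\subsection{Outline of the proof}
We choose a large frequency $N$ and show that the energy of $P_{\le N}u$ and the mass of each dyadic piece above $N$ are almost conserved for unit time. This is the scheme of the $I$-method \cite{CKSTT}. As in \cite{D1,SZ,Wa}, the increments are estimated on the whole time interval through an induction on frequency. We use no Morawetz inequality, concentration compactness or Euclidean scattering theorem.

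\subsubsection*{\bf Step 1} Linear estimates on a time interval of unit length.

The ingredients are:
\begin{itemize}
\item[$-$] a dispersive estimate between cubes of different sizes (Lemma \ref{disp});
\item[$-$] a smoothing estimate in the sense of Kato \cite{Ka}, with a gain for weights that move slowly (Lemmas \ref{kato} and \ref{static}).
\end{itemize}
They show that a fast wave can make a substantial visit to a small set only a bounded number of times, even though it winds around the torus.

\subsubsection*{\bf Step 2} A smoothing estimate for the high frequencies of the nonlinear solution.

The ingredients are:
\begin{itemize}
\item[$-$] a slowly moving majorant for the potential $W*|u|^2$ (Lemma \ref{pot});
\item[$-$] a normal form for the lowest frequencies of the potential (Lemma \ref{low});
\item[$-$] an induction on frequency with a stretched exponential weight (Proposition \ref{smooth}).
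\end{itemize}
The lowest frequencies of the potential are too large to be a perturbation. They resonate only with thin slabs of frequencies, and waves in such slabs cannot concentrate. Compare \cite{B99} for smooth time-dependent potentials and \cite{JSS} for the expansion of a potential in plane waves.

The trivial bound for the smoothing norm loses a factor $N$, and at critical regularity there is no power of $N$ to gain. Square summability does give frequencies $N$ at which the datum has size $(\log N)^{-1/2}$. This leaves a range of frequencies of ratio $(\log N)^C$ in which the interaction is weak. We show that in this range the local amplitude decays like a stretched exponential of the frequency, apart from a term that is square integrable in time. This recovers the factor $N$. Such weights are familiar from Gevrey regularity \cite{FT}. Exponential decay in frequency is also used against a loss from time integration in \cite{CSSWZ}.

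\subsubsection*{\bf Step 3} Almost conservation and conclusion.

The smoothing estimate controls the increments. The solution therefore stays in a compact subset of $H^s$, and the local theory continues it.

\subsection{Organization of the paper}
Section \ref{s2} fixes notation and Section \ref{s3} contains the local theory. Step 1 is carried out in Section \ref{s4}, Step 2 in Sections \ref{s5} and \ref{s6}, and Step 3 in Section \ref{s7}. The normal form is in Appendix \ref{app}.

\section{Preliminaries}\label{s2}

\subsection{Notations}
Put $\alpha=4-\gamma=2-2s$. We fix
\begin{align}\label{const}
\beta=10^{-3},\quad \sigma=\frac{\beta^2}2,\quad \eta=\frac\beta{40},\quad \eta'=\frac\eta{10d},\quad \vartheta=\frac{\sigma\eta'}{400},\quad \gamma_d=4-\frac\vartheta4,
\end{align}
so that $0<\alpha<\vartheta/4$.

We write $|\cdot|$ for the maximum norm and $\norm{\cdot}_p$ for the norm of $L^p(\T^d)$. Let $\chi\in C_c^\infty((-2,2))$ be even, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. The multiplier $P_{\le K}$ has symbol $\prod_j\chi(\xi_j/K)$, and $P_{>K}=1-P_{\le K}$. Set $P_1=P_{\le1}$, $P_K=P_{\le K}-P_{\le K/2}$ for $K\ge2$, and $f_K=P_Kf$. Unless stated otherwise, $J,K,L,N,n,\mu,\nu$ are dyadic integers.

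For a multiplier $\Pi$, let $\norm\Pi$ be the total variation of its convolution kernel. If $\Omega$ is a real affine function, then $\psi(\Omega(D))$ is an average of translations, so
\begin{align}\label{aff}
\norm{\psi(\Omega(D))}\lesssim\norm{\widehat\psi}_{L^1(\R)} .
\end{align}
By \eqref{W} and Poisson summation, for every $m$,
\begin{align}\label{ker}
|W_\mu(x)|+\mu^{-1}|\nabla W_\mu(x)|\lesssim_m\mu^\gamma(1+\mu|x|)^{-m}.
\end{align}

We write $U(t)=e^{it\Delta}$ and $\D f(t)=\int_0^tU(t-t')f(t')\,dt'$. Time norms are taken on an interval $[0,T]$ with $T\le1$. A nonnegative function of $t$ belongs to the class $[Y;\zeta]$ if it is at most $G(t)+\zeta$, where $\norm G_{L^2_t}\le Y$.

\subsection{Atomic spaces and solutions}
We use the spaces $X^r$ and $Y^r$ of \cite{HTT}; see \cite{KV} for rectangular tori. They are needed only for the local theory, through the following facts. We have $X^r\hookrightarrow Y^r\hookrightarrow L_t^\infty H^r$, the $Y^0$ norm is square summable over disjoint sets of frequencies, and
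\begin{align}\label{dual}
\norm{U(t)\phi}_{X^r}\lesssim\norm\phi_{H^r},\qquad
\norm{\D f}_{X^r}\lesssim\sup_{\norm y_{Y^{-r}}\le1}\Big|\iint f\bar y\Big|\lesssim\norm f_{L^1_tH^r}.
\end{align}
If $f$ has spectrum in a cube of side $\mu$, the scale-invariant Strichartz estimate \cite{BD,KV} gives
\begin{align}\label{L4}
\norm f_{L^4_{t,x}}\lesssim\mu^{(d-2)/4}\norm f_{Y^0}.
\end{align}

\begin{defn}[Solutions]\label{sol}
A solution on an interval $I\ni0$ is a function $u\in C(I;H^s)$ that lies in $X^s$ of each compact subinterval and satisfies $u=U(t)u_0-i\D F(u)$.
\end{defn}

\subsection{Local norms and weights}
Let $Q_\nu$ be the cube of side $1/\nu$ centered at $0$, and let $\Phi_\nu(x)=\nu^d(1+\nu|x|)^{-10d}$. Define
\begin{align*}
m_\nu(f)=\nu\sup_y\norm f_{L^2(y+Q_\nu)},\qquad [f]_\nu=(\Phi_\nu*|f|^2)^{1/2}.
\end{align*}
Then $m_\nu(f)\le\nu\norm f_2$ and $m_\nu(\Pi f)\le\norm\Pi m_\nu(f)$. For $\mu\ge\nu$ we have $m_\mu\le(\mu/\nu)m_\nu$. Moreover,
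\begin{align}\label{loc1}
[f]_\nu(y)\lesssim(1+\nu|x-y|)^{5d}[f]_\nu(x),\qquad \norm{[f]_\nu}_\infty\lesssim\nu^{d/2-1}m_\nu(f),\qquad m_\nu([f]_\mu)\lesssim m_\nu(f).
\end{align}
Suppose that $f$ has spectrum in $|\xi|\le2J$, and let $\bar J=\min(J,\mu)$. Using a reproducing kernel and $\Phi_J*\Phi_\mu\lesssim\Phi_{\bar J}$, we get
\begin{align}\label{loc2}
|f|\lesssim(J/\bar J)^{d/2}[f]_{\bar J},\qquad [f]_\mu+J^{-1}[\nabla f]_\mu\lesssim[f]_{\bar J}.
\end{align}

\begin{defn}[Weights]
A \emph{weight at scale} $\nu$ is a measurable function $h(t,x)\ge0$ such that $h(t)^2\le\nu^2\mathbf 1_{Q_\nu}*\pi_t$ for some probability measures $\pi_t$ on $\T^d$.
\end{defn}

A weight at scale $\nu$ satisfies $h\le\nu$ and $\norm{hf}_2\le m_\nu(f)$. Conversely, $m_\nu(f(t))\le2\norm{h(t)f(t)}_2$ for a suitable weight $h$. Since $\Phi_\nu\lesssim\nu^d\mathbf 1_{Q_\nu}*\Phi_\nu$, there is $c>0$ such that
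\begin{align}\label{mkw}
c\,\nu^{1-d/2}b^{-1}[f]_\nu\ \text{ is a weight at scale $\nu$ whenever }\norm f_{L^\infty_tL^2_x}\le b .
\end{align}
This also holds for $\ell^2$-valued $f$.

\section{Local well-posedness}\label{s3}

\begin{lem}[Trilinear estimate]\label{tri}
For $r\ge s$,
\begin{align*}
\norm{\D\big((W*(f_1\bar f_2))f_3\big)}_{X^r}\lesssim\sum_{j=1}^3\norm{f_j}_{Y^r}\prod_{i\ne j}\norm{f_i}_{Y^s}.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{tri}]
Let $g$ have spectrum in $|\xi|\le2J$. Decompose into cubes of side $\min(\mu,J)$ and use \eqref{L4}. This gives
\begin{align*}
\norm{P_{\le2\mu}(f\bar g)}_{L^2_{t,x}}\lesssim\min(\mu,J)^{(d-2)/2}\norm f_{Y^0}\norm g_{Y^0}.
\end{align*}
Now let $f_1,\dots,f_4$ be dyadic pieces whose frequencies, in decreasing order, are $N_1\sim N_2\ge N_3\ge N_4$. Apply the last bound to $f_1\bar f_2$ and to $f_3\bar f_4$. If the two lowest frequencies occur in the same product, only $\mu\lesssim N_3$ contributes. So in every case
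\begin{align*}
\Big|\iint(W_\mu*(f_1\bar f_2))f_3\bar f_4\Big|\lesssim\mu^{\gamma-d}\prod_{j=3,4}\min(\mu,N_j)^{(d-2)/2}\prod_{i=1}^4\norm{f_i}_{Y^0}.
\end{align*}
Since $s\ge\frac12$ and $d-\gamma\ge1$, the coefficient is at most $\prod_{j=3,4}N_j^s\min(\mu/N_j,N_j/\mu)^{1/2}$. Its sum over $\mu$ is $O((N_3N_4)^s(N_4/N_3)^{1/4})$. The lemma follows from \eqref{dual}, Schur's test in $(N_3,N_4)$ and the Cauchy--Schwarz inequality in $N_1\sim N_2$.
\end{proof}

\begin{prop}[Local well-posedness]\label{lwp}
Let $r\ge s$ and let $\mathcal K\subset H^s$ be compact. There are $T_0>0$ and a neighborhood of $\mathcal K$ in $H^s$ on which \eqref{H} has a Lipschitz solution map into $X^s([0,T_0])\cap C([0,T_0];H^s)$. If the datum also lies in $H^r$, the solution lies in $C([0,T_0];H^r)$. Solutions are unique.
\end{prop}

\begin{proof}[Proof of Proposition \ref{lwp}]
We follow \cite{HTT,KV}. There is $R$ such that, given $\delta>0$, we can find $N$ and a neighborhood of $\mathcal K$ on which $\norm{U(t)u_0}_{X^s}\le R$ and $\norm{P_{>N}U(t)u_0}_{X^s}\le\delta$. Consider the Duhamel map on the set where $\norm u_{X^s}\le2R$ and $\norm{P_{>N}u}_{X^s}\le2\delta$, and split each factor at frequency $N$.

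Terms with two high factors are $O(\delta^2R)$ in $X^s$, by Lemma \ref{tri}. Terms with two low factors are $O_N(T_0R^3)$, by the $L_t^1H^s$ bound in \eqref{dual}. The same splitting gives the Lipschitz constant $O(\delta R)+O_N(T_0R^2)$. So the map is a contraction if first $\delta$ and then $T_0$ are small. It also gives
\begin{align*}
\norm{\D F(u)}_{X^r}\le\big(O_r(\delta R)+O_{r,N}(T_0R^2)\big)\norm u_{X^r},
\end{align*}
which yields persistence of regularity. Finally, two solutions with the same datum lie in a common set of this kind, because $\norm{P_{>N}u}_{X^s}\to0$ as $N\to\infty$. This gives uniqueness.
\end{proof}

\section{Linear estimates}\label{s4}

\subsection{Dispersion between two cubes}

\begin{lem}\label{disp}
Let $\mu,\nu$ be real numbers with $1\le\nu\le\mu\le\nu^{11/10}$. There is an even function $g=g_{\mu,\nu}=g_{\nu,\mu}$ with values in $[0,1]$ such that
\begin{align*}
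\norm{\mathbf 1_QU(t)\mathbf 1_{Q'}}_{L^2\to L^2}\lesssim g(t)
\end{align*}
for all cubes $Q,Q'$ of sides $1/\mu$ and $1/\nu$, in either order, and
\begin{align}\label{level}
\big|\{|t|\le4:g(t)\ge\delta\}\big|\lesssim\frac{\delta^{-7/8}}{\mu\nu},\qquad\delta>0 .
\end{align}
The function $g_{\nu,\nu}$ varies by a bounded factor on intervals of length $\nu^{-2}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{disp}]
Put
\begin{align*}
e_\mu(t)=\max_{1\le q\le\mu,\ a\in\Z}q^{-1/2}\big(1+\mu|t-a/q|^{1/2}\big)^{-1}.
\end{align*}
The Weyl sum estimate \cite[Lemma 3.18]{B93} and Dirichlet's lemma give, for $\psi\in C_c^\infty(\R)$,
\begin{align}\label{weyl}
\sup_x\Big|\sum_{k\in\Z}\psi(k/\mu)e^{i(kx-2\pi k^2t)}\Big|\lesssim_\psi\mu\,e_\mu(t).
\end{align}

We first work on the circle, with $U_1=e^{2\pi it\partial^2}$ and intervals $I,I'$ of lengths $1/\nu,1/\mu$. Choose trigonometric polynomials $p,p'$ of degree at most $\mu$ with
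\begin{align*}
|p|\ge\mathbf 1_I,\qquad |p'|\ge\mathbf 1_{I'},\qquad \norm p_2\lesssim\nu^{-1/2},\qquad \norm{p'}_2\lesssim\mu^{-1/2}.
\end{align*}
If $f$ has spectrum in an interval of length $\mu$, then \eqref{weyl} and Galilean invariance give
\begin{align*}
\norm{pU_1(p'f)}_2\lesssim\norm p_2\,\mu e_\mu(t)\norm{p'f}_1\lesssim(\mu/\nu)^{1/2}e_\mu(t)\norm f_2 .
\end{align*}
The operator $pU_1p'$ moves frequencies by at most $2\mu$, so by orthogonality this holds for all $f$. We may also enlarge $I'$ and use the case $\mu=\nu$. Hence
\begin{align*}
\norm{\mathbf 1_IU_1\mathbf 1_{I'}}_{L^2\to L^2}\lesssim e(t):=\min\big((\mu/\nu)^{1/2}e_\mu(t),\,e_\nu(t)\big).
\end{align*}

If $e(t)\ge\delta$, there are reduced fractions $a/q$ and $a'/q'$ with
\begin{align*}
q\le\delta^{-2},\quad\Big|t-\frac aq\Big|\le\frac{\delta^{-2}}{q\nu^2},\qquad q'\le\frac\mu\nu\delta^{-2},\quad\Big|t-\frac{a'}{q'}\Big|\le\frac{\delta^{-2}}{q'\mu\nu}.
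\end{align*}
Then $|aq'-a'q|\le2\delta^{-4}\mu\nu^{-3}$. If this number is less than $1$, the fractions coincide, and the set of such $t$ in a bounded interval has measure $O(\delta^{-4}/\mu\nu)$. Otherwise $\mu/\nu\le\nu^{1/10}\lesssim\delta^{-1/4}$, and the first two conditions give measure $O(\delta^{-4}\nu^{-2})=O(\delta^{-17/4}/\mu\nu)$.

Take $g(t)=\prod_je(\theta_jt/2\pi)$. The operator bound follows by taking tensor products and adjoints. Since $d\ge5$, we have $g(t)\le\max_je(\theta_jt/2\pi)^5$. This gives \eqref{level}, as $17/20<7/8$. The last assertion is clear from the definition of $e_\nu$.
\end{proof}

Let $h,h'$ be weights at scales $\mu,\nu$. Averaging over cubes and translations gives
\begin{align}\label{dispw}
\norm{h\,\Pi U(t)h'}_{L^2\to L^2}\lesssim\norm\Pi\,\mu\nu\,g_{\mu,\nu}(t).
\end{align}

\subsection{Smoothing estimates}

\begin{lem}\label{kato}
Let $h$ be a weight at scale $\nu$, and let $\norm\Pi\lesssim1$. Suppose that $\int_I\norm{hU(t)\Pi f}_2^2\,dt\le\ee\norm f_2^2$ for all $f$ and all intervals $I$ with $|I|\le\nu^{-2}$. Then
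\begin{align*}
\norm{hU(t)\Pi f}_{L^2_{t,x}}\lesssim\ee^{1/20}\norm f_2 .
\end{align*}
In particular, $\norm{m_\nu(U(t)f)}_{L^2_t}\lesssim\norm f_2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{kato}]
Let $Sf=hU(t)\Pi f$, and divide time into intervals $I_j$ of length $\nu^{-2}$. By the hypothesis and \eqref{dispw}, the $(j,k)$ block of $SS^*$ has norm
\begin{align*}
\lesssim\min\Big(\ee,\sup_{I_j-I_k}g_{\nu,\nu}\Big)\le\ee^{1/10}\sup_{I_j-I_k}g_{\nu,\nu}^{9/10}.
\end{align*}
The sum over $j$ or $k$ is $\lesssim\ee^{1/10}\nu^2\int_{-4}^4g_{\nu,\nu}^{9/10}\lesssim\ee^{1/10}$, by \eqref{level}. Schur's test gives the first claim. The second follows because the hypothesis always holds with $\Pi=1$ and $\ee=1$.
\end{proof}

\begin{defn}[Thin weights]
A weight $h$ at scale $\nu$ is \emph{$\ee$-thin at frequency} $K$ if $\int_I\norm{hU(t)f}_2^2\,dt\le\ee\norm f_2^2$ whenever $|I|\le\nu^{-2}$ and $f$ has spectrum in $|\xi|\ge K/8$.
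\end{defn}

A weight with $h\le a\nu$ is $a^2$-thin. In particular every weight is $1$-thin, and we always take $\ee\le1$. Weights that do not move are thin at high frequencies, by the next lemma.

\begin{lem}\label{static}
Let $Q$ be a cube of side $1/\nu$ and $I$ an interval. If $f$ has spectrum in $|\xi|\ge K/8$, then
\begin{align*}
\int_I\norm{U(t)f}_{L^2(Q)}^2\,dt\lesssim\nu^{-1}(|I|+K^{-1})\norm f_2^2 .
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{static}]
After splitting $f$ into $2d$ pieces, we may assume that $\xi_1\ge K/8$ on its spectrum. Enlarge $Q$ to a slab of width $1/\nu$ in $x_1$, and use Plancherel's theorem in the other variables. For fixed $x_1$ we obtain an exponential sum in $t$ whose frequencies $\theta_1\xi_1^2$ have gaps $\gtrsim K$. Such a sum satisfies $\int_I|\sum c_ke^{i\lambda_kt}|^2\,dt\lesssim(|I|+K^{-1})\sum|c_k|^2$; see \cite{MV}. It remains to integrate in $x_1$.
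\end{proof}

\subsection{Inhomogeneous estimates}
Define
\begin{align*}
\M_K(f)^2=\sum_{K^{1-\beta}\le\mu\le K}(K/\mu)^\beta m_\mu(f)^2 .
\end{align*}
Note that the coefficients $(K/\mu)^\beta$ have sum $O(K^{2\sigma})$.

\begin{lem}\label{duh}
Let $K$ be large, and let $h$ be a weight at scale $\nu\le4K$ that is $\ee$-thin at frequency $K$. Let $\Pi$ have symbol supported in $|\xi|\ge K/4$, with $\norm\Pi\le1$. Put $y=\Pi\D(hf)$.
\begin{enumerate}[\bf(1)]
\item For $\mu\le K$ we have $\norm{m_\mu(y)}_{L^2_t}\lesssim(\ee^{1/20}\log K+K^{-1})\norm f_{L^2_{t,x}}$.
\item We have $\norm{\M_K(y)}_{L^\infty_t}\lesssim K^\sigma(1+K\nu^{-11/10})\norm f_{L^\infty_tL^2_x}$.
\item Suppose that $\nu\ge K^{1-\beta}$, and put
\begin{align}\label{psi}
\Psi(t)=\ee^\eta(K/\nu)^{\beta/2}\big(\norm{h(t)}_\infty/\nu\big)^\eta\norm{f(t)}_2 .
\end{align}
If $\Psi\in[Y;\zeta]$, then $\M_K(y)\in[CY;C\zeta]$. In particular, $\norm{\M_K(y)}_{L^2_t}\lesssim\norm\Psi_{L^2_t}$.
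\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{duh}]
We have $\Pi=\Pi P_{>K/8}$. By Lemma \ref{kato} and duality, for any measurable set $A$ of times,
\begin{align}\label{dk}
\Big\|\Pi\int_AU(-t')(hf)(t')\,dt'\Big\|_2\lesssim\ee^{1/20}\norm f_{L^2(A\times\T^d)}.
\end{align}

{\bf(1)} Partition $\{t'<t\}$ into products $I'\times I$, where $I'$ and $I$ are the two halves of a dyadic interval, and stop at length $K^{-3}$. By \eqref{dk} and Lemma \ref{kato}, each of the $O(\log K)$ generations contributes $O(\ee^{1/20})\norm f_{L^2_{t,x}}$. On the remaining set $|t-t'|\le K^{-3}$, so it contributes $O(\mu\nu K^{-3})\norm f_{L^2_{t,x}}$.

{\bf(2)} Let $K^{1-\beta}\le\mu\le K$ and $\mu'=\min(\mu,\nu^{11/10})$. Lemma \ref{disp} applies to the pair $\mu',\nu$, and $\mu'\nu\int_{-1}^1 g_{\mu',\nu}\lesssim1$. Therefore $m_\mu(y)\le(\mu/\mu')m_{\mu'}(y)\lesssim(\mu/\mu')\norm f_{L^\infty_tL^2_x}$.

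{\bf(3)} Fix $t$ and $\mu\in[K^{1-\beta},K]$, and let $g=g_{\mu,\nu}$. Use \eqref{dk} on the set where $g(t-t')\ge\delta$. On its complement use \eqref{dispw}, the Cauchy--Schwarz inequality, and the bound $\int_{g<\delta}g\lesssim\delta^{1/8}/\mu\nu$. We obtain
\begin{align*}
m_\mu(y)^2\lesssim k_\mu*\norm f_2^2,\qquad k_\mu=\mu^2\ee^{1/10}\mathbf 1_{g\ge\delta}+\mu\nu\delta^{1/8}g\mathbf 1_{g<\delta}\quad\text{on }[0,1].
\end{align*}
With $x=(\mu/\nu)\ee^{1/10}$, \eqref{level} gives $\norm{k_\mu}_{L^1}\lesssim x\delta^{-7/8}+\delta^{1/4}$. Choose $\delta=x^{8/9}$ if $x\le1$, and $\delta=2$ otherwise. Then $\norm{k_\mu}_{L^1}\lesssim\min(1,x)^{2/9}$. Since $\beta<2/9$,
\begin{align*}
\sum_\mu(\nu/\mu)^\beta\min\big(1,(\mu/\nu)\ee^{1/10}\big)^{2/9}\lesssim\ee^{\beta/10}=\ee^{4\eta}.
\end{align*}
Hence $\M_K(y)\lesssim\ee^{2\eta}(K/\nu)^{\beta/2}(k*\norm f_2^2)^{1/2}$ for some $k\ge0$ with $\norm k_{L^1}\le1$.

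Now restrict $h$ to the times at which $2^{-j-1}<\norm{h(t)}_\infty/\nu\le2^{-j}$. The restriction is $\min(\ee,4^{-j})$-thin, hence $\ee^{1/2}2^{-j}$-thin. Applying the last bound to each restriction gives
\begin{align*}
\M_K(y)\lesssim\sum_{j\ge0}2^{-j\eta}(k_j*\Psi^2)^{1/2},\qquad\norm{k_j}_{L^1}\le1 .
\end{align*}
By Minkowski's inequality, the map $\Psi\mapsto(k_j*\Psi^2)^{1/2}$ preserves the class $[Y;\zeta]$.
\end{proof}

\section{Decomposition of the nonlinearity}\label{s5}

\subsection{The bootstrap hypothesis}
Fix $u_0\in H^s\setminus\{0\}$. Its frequency envelope, in the sense of Tao \cite{Tao}, is
\begin{align*}
c_K=\sup_J\min(J/K,K/J)^{\alpha/4}J^s\norm{P_Ju_0}_2 .
\end{align*}
We have $\sum_Kc_K^2<\infty$. Since the harmonic series diverges, there are arbitrarily large $N$ with
\begin{align}\label{good}
c_N^2\le1/\log N .
\end{align}
For such an $N$, and for a constant $B\ge4$ that will be chosen in terms of $u_0$, put
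\begin{align*}
b_K=\begin{cases}Bc_NN^{\alpha/2}K^{-1},&K\le N,\\ Bc_KK^{-s},&K\ge N,\end{cases}\qquad A_K=K^{2s}b_K^2 .
\end{align*}
For $J\le K$ we then have
\begin{align}\label{slow}
Jb_J\le Kb_K\le(K/J)^\alpha Jb_J,\qquad (J/K)^\alpha A_K\le A_J\le(K/J)^\alpha A_K .
\end{align}

From now until the end of Section \ref{ss71}, $u\in C([0,T];H^{10d})$ is a solution of the equation in \eqref{H}. We assume that $T\le1$, that $\norm{u(t)}_2\le\norm{u_0}_2$, and that
\begin{align}\label{boot}
\norm{u_K(t)}_2\le b_K\quad\text{for all $K$ and all $t\in[0,T]$.}
\end{align}
Implicit constants may depend on the equation, on $u_0$ and on $B$, but not on $N$, $T$ or $u$. We take $N$ large. The symbol $o(1)$ denotes a quantity that tends to $0$ as $N\to\infty$ subject to \eqref{good}, uniformly in the other parameters.

Set $\Lambda=N(\log N)^{-2/\vartheta}$. Let $\ell_K=(\log\log N)^d$ for $K\le N$ and $\ell_K=1$ for $K>N$. If $\Lambda\le K\le N$, then $A_K\lesssim(\log N)^{-1+2\alpha/\vartheta}\le(\log N)^{-1/2}$. If $K>N$, then $A_K=B^2c_K^2$. Therefore
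\begin{align}\label{small}
\sup_{K\ge\Lambda}\ell_KA_K=o(1).
\end{align}

We will need cutoffs that are finer than dyadic. Let $K\ge4\Lambda$ and $K/2\le\kappa\le2K$. Let $\psi_\kappa$ be the trapezoid function that equals $1$ on $[\Lambda-\kappa,\kappa-\Lambda]$ and vanishes outside $(-\kappa,\kappa)$. Define
\begin{align*}
S_{K,\kappa}=1-\prod_j\psi_\kappa(D_j)\quad(K\le N),\qquad S_{K,\kappa}=1\quad(K>N),\qquad u_{K,\kappa}=S_{K,\kappa}u_K .
\end{align*}
Then $u_{K,K/2}=u_K$. Since $\norm{\widehat{\psi_\kappa}}_{L^1}\lesssim\log(\kappa/\Lambda)$, we have $\norm{S_{K,\kappa}}\lesssim\ell_K$. Finally, we define the normalized amplitudes
\begin{align*}
a_J(t)=\frac{\norm{u_J(t)}_\infty}{J^{d/2}b_J},\qquad \bar a_n(t)=\sup_{J\ge n/8}(n/J)^da_J(t).
\end{align*}
Both are $O(1)$, by Bernstein's inequality.

\subsection{The potential}
Let $V=W*|u|^2$.

\begin{lem}\label{pot}
There are weights $\hh_\nu$ at scale $\nu$ such that
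\begin{align*}
|V_\mu|\lesssim A_\mu\sum_{\nu\le\mu}(\nu/\mu)^{1/4}\hh_\nu^2,\qquad \norm{V_\mu(t)}_\infty\lesssim A_\mu\mu^2\,\bar a_\mu(t)^{1/(5d)} .
\end{align*}
For every $K\ge\nu$, the weight $\hh_\nu$ is $O(\nu^{-1}+(\nu/K)^{1/8})$-thin at frequency $K$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{pot}]
By \eqref{slow}, $\sum_{J\ge\nu}(J/\nu)b_J^2\lesssim b_\nu^2$. So by \eqref{mkw}, for a small $c>0$,
\begin{align*}
\HH_\nu=c\,\nu^{1-d/2}b_\nu^{-1}\Big(\sum_{J\ge\nu}(J/\nu)[u_J]_\nu^2\Big)^{1/2}
\end{align*}
is a weight at scale $\nu$. The continuity equation reads $\partial_t|u|^2=-2\sum_j\theta_j\partial_j\operatorname{Im}(\bar u\partial_ju)$. A pair of frequencies $J\ge J'$ contributes to $V_\mu$ or $\partial_tV_\mu$ only if $J\ge\mu/8$, and $J'\sim J$ when $J\ge8\mu$. By \eqref{ker}, \eqref{loc2} and the Cauchy--Schwarz inequality,
\begin{align}\label{VH}
|V_\mu|+\mu^{-2}|\partial_tV_\mu|
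&\lesssim\mu^{\gamma-d}\sum_{\mu/8\le\mu'\le\mu}\ \sum_{\nu\le\mu'}b_{\mu'}b_\nu(\mu'\nu)^{d/2-1}\HH_{\mu'}\HH_\nu\notag\\
&\lesssim A_\mu\sum_{\mu/8\le\mu'\le\mu}\ \sum_{\nu\le\mu'}(\nu/\mu)^{1/2}\HH_{\mu'}\HH_\nu .
\end{align}
In the last step we used $\nu b_\nu\le\mu b_\mu$ and $d/2-2\ge1/2$.

For $J\ge\mu'\ge\mu/8$ we have
\begin{align*}
\norm{[u_J]_{\mu'}}_\infty\lesssim\mu^{d/2}b_J\min\big(1,(J/\mu)^{3d/2}\bar a_\mu\big)\le\mu^{d/2}b_J(J/\mu)^{3/10}\bar a_\mu^{1/(5d)} .
\end{align*}
Summing in $J$ gives $\norm{\HH_{\mu'}}_\infty\lesssim\mu\,\bar a_\mu^{1/(5d)}$. With \eqref{VH}, this proves the bound for $\norm{V_\mu}_\infty$.

Divide $[0,T]$ into the least number of equal intervals of length at most $\mu^{-2}$. Let $\langle\cdot\rangle_\mu(t)$ denote the time average over the interval that contains $t$. By the fundamental theorem of calculus and \eqref{VH},
\begin{align*}
|V_\mu|\le\big\langle|V_\mu|+\mu^{-2}|\partial_tV_\mu|\big\rangle_\mu\lesssim A_\mu\sum_{\nu\le\mu}(\nu/\mu)^{1/2}\langle\HH_\nu^2\rangle_\mu .
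\end{align*}
So the first bound of the lemma holds with the convex combination
\begin{align*}
\hh_\nu^2=(1-2^{-1/4})\sum_{\mu\ge\nu}(\nu/\mu)^{1/4}\langle\HH_\nu^2\rangle_\mu .
\end{align*}
An interval of length $\nu^{-2}$ meets $O(\mu^2/\nu^2)$ of the intervals on which $\langle\HH_\nu^2\rangle_\mu$ is constant in time. By Lemma \ref{static}, the weight $\langle\HH_\nu^2\rangle_\mu^{1/2}$ is therefore $O(\nu^{-1}+\min(1,\mu^2/\nu K))$-thin. The sum over $\mu$ is $O(\nu^{-1}+(\nu/K)^{1/8})$.
\end{proof}

The next lemma handles the frequencies of the potential that are not small compared with the output.

\begin{lem}\label{hi}
Let $K\ge1$ and $J\ge n\ge n'$, and let $f$ have spectrum in the support of the symbol of $P_J$. Let $f_1,f_2,f_3$ be the functions $f,u_n,u_{n'}$ in some order. Put
\begin{align*}
\mathcal T=P_K\sum_{\mu\ge K/8}(W_\mu*(f_1\bar f_2))f_3,\qquad \nu=\min(n,K),\quad\nu'=\min(n',K),\quad\omega=\frac{\nu'}{\max(J,K)} .
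\end{align*}
Then $\mathcal T=0$ unless $J\ge K/16$. There are weights $h,h'$ at scales $\nu,\nu'$ such that
\begin{align*}
|\mathcal T|\lesssim A_K\frac{Kb_K}{Jb_J}\,\omega^{2/5}(\nu/K)^{1/2}\,hh'[f]_K,\qquad\norm{h(t)}_\infty\lesssim\nu\,\omega^{-1/20}\,\bar a_n(t)^{1/(10d)} .
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{hi}]
The Fourier supports show that $J\ge K/16$ if $\mathcal T\ne0$. They also show that $n\ge J/16$ if $J>16K$, and that only $\mu\gtrsim\max(K,n')$ contributes.

Write out the kernels of $P_K$ and $W_\mu$. Bound $u_{n'}$ pointwise by \eqref{loc2} and \eqref{loc1}, and apply the Cauchy--Schwarz inequality to the other two factors. This gives
\begin{align*}
|\mathcal T|\lesssim\max(K,n')^{\gamma-d}(n'/\nu')^{d/2}[f]_K[u_n]_\nu[u_{n'}]_{\nu'} .
\end{align*}
Let $h,h'$ be the weights that \eqref{mkw} associates with $[u_n]_\nu$ and $[u_{n'}]_{\nu'}$. Since $\gamma-d/2\le3/2$,
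\begin{align*}
|\mathcal T|\lesssim A_K\,r(n)r(n')(n'/\nu')^{3/2}\,hh'[f]_K,\qquad r(n):=\min\big((n/K)^{1/2},(K/n)^{1-\alpha}\big).
\end{align*}
If $J\le16K$, this implies the first bound. If $J>16K$, then $\nu=K$, and
\begin{align*}
r(n)r(n')(n'/\nu')^{3/2}\lesssim(K/J)^{1/2-2\alpha}(\nu'/K)^{1/2}\le(K/J)^\alpha\omega^{2/5}\le\frac{Kb_K}{Jb_J}\omega^{2/5}.
\end{align*}
The second bound follows from $\norm h_\infty\lesssim\nu\min(1,(n/\nu)^{d/2}a_n)$ and $n/\nu\le\omega^{-1}$.
\end{proof}

For fixed $K$, there are $O((1+j)^3)$ triples $(J,n,n')$ with $\omega=2^{-j}$. So every positive power of $\omega$ is summable. The remaining frequencies of the potential satisfy
\begin{align}\label{lh}
P_K(V_\mu u)=\sum_{K/4\le J\le4K}P_K(V_\mu u_J),\qquad\mu\le K/16 .
\end{align}
Since $hh'\le K^2$, Lemmas \ref{pot} and \ref{hi} imply that for every $K\ge1$,
\begin{align}\label{PF}
|P_KF(u)|\lesssim A_KK^2\sum_{J\ge K/16}\frac{Kb_K}{Jb_J}[u_J]_K .
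\end{align}

\subsection{Principal and remote terms}
We measure the solution with the following quantities. The seminorm $X_K$ depends on $t$ through $\hh_\nu$.
\begin{gather*}
X_K(f)^2=\sum_{K^{1-\beta}\le\nu\le K}(K/\nu)^\beta\Big(\norm{\hh_\nu f}_2^2+(\nu/K)^{1/4}m_\nu(f)^2\Big),\\
Z_K=\max_{\nu\le K}\norm{m_\nu(u_K)}_{L^2_t},\qquad Z_K^*=\sup_{J\ge K/16}\frac{Kb_K}{Jb_J}Z_J .
\end{gather*}
We have $X_K(f)\lesssim\M_K(f)\lesssim K\norm f_2$. By \eqref{loc1} and \eqref{loc2}, $a_K\lesssim X_K(u_K)/(Kb_K)$. Since $\beta<1/80$, Lemmas \ref{kato} and \ref{pot} give
\begin{align}\label{free}
\norm{X_K(U(t)f)}_{L^2_t}\lesssim\norm f_2\quad\text{if $f$ has spectrum in }|\xi|\ge K/4 .
\end{align}

\begin{prop}[Decomposition]\label{dec}
Let $K\ge2^8\Lambda$ and $K/2\le\kappa\le2K$, with $\kappa=K/2$ if $K>N$. Let $L\le K^\beta$ be dyadic or zero, and write $V_{>L}=\sum_{\mu>L}V_\mu$. Then
\begin{align*}
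S_{K,\kappa}P_K(V_{>L}u)=\sum_i\Pi_i(h_if_i).
\end{align*}
Here $\norm{\Pi_i}\lesssim\ell_K$, the symbol of $\Pi_i$ is supported in $|\xi|\ge K/4$, and $h_i$ is a weight at a scale $\nu_i\le K$ that is $\ee_i$-thin at frequency $K$. Each term is either \emph{principal} or \emph{remote}, and the following hold.
\begin{enumerate}[\bf(1)]
\item Summing over all terms,
\begin{align*}
\sum_i\nu_i^{-1}\norm{f_i}_{L^\infty_tL^2_x}\lesssim K^{2\alpha}b_K,\qquad\sum_i\norm{f_i}_{L^2_{t,x}}\lesssim K^{2\alpha}Z_K^* .
\end{align*}
\item If $L\ge1$ and $\rho=K^{2\alpha}(L^{-1/20}+K^{-12\sigma})$, then
\begin{align*}
\sum_{\rm remote}(1+K\nu_i^{-11/10})\norm{f_i}_{L^\infty_tL^2_x}\lesssim\rho Kb_K,\qquad\sum_{\rm remote}\ee_i^{1/20}\norm{f_i}_{L^2_{t,x}}\lesssim\rho Z_K^* .
\end{align*}
\item For each principal term we have $\nu_i\ge K^{1-\beta}$, and there are $J\ge K/16$, $\kappa'\in[J/2,2J]$ and $n\le2\kappa'$ with
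\begin{align}\label{shift}
\kappa'\ge\max(\kappa/64,\ \kappa-\Lambda-4n).
\end{align}
Put $x_i(t)=\frac K{Jb_J}X_J(u_{J,\kappa'})$, and define $\Psi_i$ by \eqref{psi}. Then
\begin{align*}
\norm{f_i(t)}_2\lesssim\lambda_iA_Kb_K\,x_i(t),\qquad\Psi_i(t)\lesssim\lambda_iA_Kb_K\,\bar a_n(t)^{\eta'}x_i(t),
\end{align*}
where the numbers $\lambda_i\ge0$ satisfy $\sum_i\lambda_i\lesssim1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{dec}]
Expand $P_K(V_{>L}u)$ into the terms \eqref{lh} with $L<\mu\le K/16$ and the terms $\mathcal T$ of Lemma \ref{hi} with $f=u_J$. For the first kind put $n=\mu$.

Only the frequencies $|\xi|\ge\kappa-\Lambda-4n$ of $u_J$ reach the support of $S_{K,\kappa}P_K$. We discard the term if this threshold exceeds $2J$. Otherwise we may replace $u_J$ by
\begin{align*}
v=u_{J,\kappa'},\qquad\kappa'=\max(J/2,\ \kappa-\Lambda-4n).
\end{align*}
Then \eqref{shift} holds and $n\le J\le2\kappa'$. For $\nu\le J$ we have
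\begin{align}\label{mv}
m_\nu(v)\le\nu b_J,\qquad\norm{m_\nu(v)}_{L^2_t}\lesssim(\log\log N)^dZ_J .
\end{align}
All logarithmic factors below are absorbed into $K^\alpha$.

\smallskip\noindent{\bf Case 1:} the terms \eqref{lh}.
By Lemma \ref{pot} we can write $V_\mu=\sum_{\nu\le\mu}V_{\mu,\nu}$ with
\begin{align*}
|V_{\mu,\nu}|=CA_\mu(\nu/\mu)^{1/4}h^2\le|V_\mu|,\qquad 0\le h\le\hh_\nu .
\end{align*}
Take $\Pi=S_{K,\kappa}P_K$ and $f=V_{\mu,\nu}v/h$, with $f=0$ where $h=0$. Then
\begin{align*}
\norm f_2\lesssim A_\mu(\nu/\mu)^{1/4}\norm{\hh_\nu v}_2,\qquad\ee\lesssim\nu^{-1}+(\nu/K)^{1/8},\qquad\norm h_\infty/\nu\lesssim(\mu/\nu)^{9/8}\bar a_\mu^{1/(10d)} .
\end{align*}
Since $A_\mu\le K^\alpha$, {\bf(1)} follows from \eqref{mv}.

We call the term remote if $\nu<(4K)^{1-\beta}$. In that case
\begin{align*}
(\nu/\mu)^{1/4}\big(\ee^{1/20}+\nu/K+\nu^{-1/10}\big)\lesssim L^{-1/20}+K^{-\beta/160}.
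\end{align*}
This gives {\bf(2)}, because $\beta/160>12\sigma$.

For the other terms, $\norm{\hh_\nu v}_2\lesssim(\nu/K)^{\beta/2}X_J(v)$ and $\ee\lesssim(\nu/K)^{1/8}$. Also $A_\mu\le(K/\mu)^\alpha A_K$ and $\alpha\le\eta/16$. So {\bf(3)} holds with $\lambda=(\nu/\mu)^{1/8}(\mu/K)^{\eta/16}$.

\smallskip\noindent{\bf Case 2:} the terms $\mathcal T$.
Take $\Pi=S_{K,\kappa}P_{>K/4}$ and $\ee=1$. Let $h$ be the weight in Lemma \ref{hi}, and let $f=\mathcal T/h$. By \eqref{loc1},
\begin{align*}
\norm f_2\lesssim A_K\frac{Kb_K}{Jb_J}\,\omega^{2/5}(\nu/K)^{1/2}m_{\nu'}(v).
\end{align*}
Since $\nu'\le\nu$, {\bf(1)} follows from \eqref{mv}.

We call the term remote if $\omega<\max(J,K)^{-\beta}$. The sum of $\omega^{2/5}$ over these terms is $O(K^{-\beta/3})$, which gives {\bf(2)}.

For the other terms, $\nu\ge\nu'\ge\max(J,K)^{1-\beta}$. Hence $m_{\nu'}(v)\le\omega^{-1/8}X_J(v)$. Using the bound for $\norm h_\infty$ in Lemma \ref{hi}, we obtain {\bf(3)} with $\lambda=\omega^{1/5}$.
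\end{proof}

\section{Long-time smoothing}\label{s6}

\begin{prop}\label{smooth}
Under \eqref{boot}, for all $K\ge2^{-10}N$ and $\nu\le K$,
\begin{align*}
\norm{m_\nu(u_K)}_{L^2_t}\lesssim(K/\nu)^{1/8}b_K .
\end{align*}
\end{prop}

We need two lemmas. The first is proved in Appendix \ref{app}. Put $K_0=2^{10}\Lambda$.

\begin{lem}[The lowest frequencies of the potential]\label{low}
Let $K\ge K_0$, $K/2\le\kappa\le2K$ and $L\le K^\beta$. Then
\begin{align*}
X_K\big(S_{K,\kappa}P_K\D((P_{\le L}V)u)\big)\le G+R,
\end{align*}
where $\norm G_{L^2_t}\lesssim b_K$, $\norm R_{L^\infty_t}\lesssim K^{3/4}b_K$ and $\norm R_{L^2_t}\lesssim K^{-1/4}Z_{K/4}^*$.
\end{lem}

The second concerns the decreasing functions
\begin{align*}
z_1(\kappa)=e^{-\varphi(\kappa)}+\kappa^{-\sigma},\qquad z_2(\kappa)=e^{-\varphi(\kappa)}+\kappa^{-1},\qquad\text{where }\varphi(\kappa)=(\kappa/\Lambda)^\vartheta .
\end{align*}

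\begin{lem}\label{zl}
Let $j\in\{1,2\}$ and $\kappa\ge64\Lambda$.
\begin{enumerate}[\bf(1)]
\item If $\kappa\ge2^{-20}N$, then $e^{-\varphi(\kappa/64)}\le\kappa^{-1}$, and so $z_j(\kappa/64)\lesssim z_j(\kappa)$.
\item We always have $z_j(\kappa/64)\lesssim\kappa^{10\vartheta}z_j(\kappa)$.
\item If \eqref{shift} holds, then $z_1(n/16)^{\eta'}z_j(\kappa')\lesssim z_j(\kappa)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{zl}]
Part {\bf(1)} holds because $\varphi(\kappa)=(\kappa/N)^\vartheta(\log N)^2$ and $N$ is large. Part {\bf(2)} is immediate if $\varphi(\kappa/64)\ge\log\kappa$. Otherwise it follows from
\begin{align*}
\varphi(\kappa)-\varphi(\kappa/64)\le(64^\vartheta-1)\log\kappa\le10\vartheta\log\kappa .
\end{align*}

For {\bf(3)} we may assume $\kappa'<\kappa\le N$, by monotonicity and {\bf(1)}. The mean value theorem gives
\begin{align*}
\varphi(\kappa)-\varphi(\kappa')\le64\vartheta\,\varphi(\kappa)\frac{\kappa-\kappa'}\kappa\le64\vartheta\,\varphi(\Lambda+4n)\le1+\eta'\varphi(n/16).
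\end{align*}
Therefore $z_j(\kappa')/z_j(\kappa)\lesssim\min(e^{\eta'\varphi(n/16)},N^{10\vartheta})$. If $n\le\Lambda$, the ratio is bounded. If $n>\Lambda$, then $z_1(n/16)^{\eta'}\lesssim e^{-\eta'\varphi(n/16)}+N^{-\sigma\eta'/2}$, and $\sigma\eta'/2\ge10\vartheta$. In both cases {\bf(3)} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Let $K\ge K_0$ and $K/2\le\kappa\le2K$. When $K>N$, the function $u_{K,\kappa}$ does not depend on $\kappa$ and the values $z_j(\kappa)$ are comparable, so it is enough to treat $\kappa=K/2$.

Apply Duhamel's formula to $u_{K,\kappa}$, and split $V$ at $L\sim K^\beta$. Estimate the free term by \eqref{free} and the low part of $V$ by Lemma \ref{low}. Decompose the rest by Proposition \ref{dec}, and use parts {\bf(1)} and {\bf(2)} of Lemma \ref{duh} for the remote terms. The result is
\begin{gather}
X_K(u_{K,\kappa})\le G+R+C\sum_{\rm principal}\M_K\big(\Pi_i\D(h_if_i)\big),\label{key}\\
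\norm G_{L^2_t}\lesssim b_K,\qquad\norm R_{L^\infty_t}\lesssim K^{1-10\sigma}b_K,\qquad\norm R_{L^2_t}\lesssim K^{-10\sigma}Z_{K/4}^* .\label{key2}
\end{gather}

\smallskip\noindent{\bf Step 1: decay of the amplitude.}
For $4\Lambda\le K<K_0$ we have $z_1(\kappa)\gtrsim1$. Fix a constant $\Gamma\ge1$ such that $X_K(u_{K,\kappa})\le\Gamma Kb_Kz_1(\kappa)$ for these $K$. Let $Y$ be the least number such that
\begin{align}\label{Y}
X_K(u_{K,\kappa})/b_K\in[Y;\Gamma Kz_1(\kappa)]\quad\text{for all }K\ge4\Lambda,\ K/2\le\kappa\le2K .
\end{align}
It is finite, because $u\in C([0,T];H^{10d})$. We claim that $Y\lesssim1$.

Let $\mathcal B_n=\{t:\bar a_n(t)>\Gamma'z_1(n/16)\}$, where $\Gamma'$ is a large constant. This set is empty if $n<K_0$. For $n\ge K_0$ and $J\ge n/8$, \eqref{Y} gives $a_J\lesssim G_J/J+z_1(n/16)$ with $\norm{G_J}_{L^2_t}\le Y$. So $\bar a_n\lesssim\sum_{J\ge n/8}(n/J)^dG_J/J$ on $\mathcal B_n$, and
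\begin{align}\label{bad}
\norm{\bar a_n}_{L^2(\mathcal B_n)}\lesssim Y/n\le Y/\Lambda .
\end{align}

Consider a principal term. By \eqref{Y},
\begin{align*}
x_i\lesssim G_i+Kz_1(\kappa'),\qquad\norm{G_i}_{L^2_t}\le Y .
\end{align*}
We claim that
\begin{align}\label{prod}
\bar a_n^{\eta'}x_i\in[CY;CKz_1(\kappa)] .
\end{align}
If $K>N$, this follows from Lemma \ref{zl}{\bf(1)}. Suppose that $K\le N$. Outside $\mathcal B_n$, the bound follows from Lemma \ref{zl}{\bf(3)}. On $\mathcal B_n$ we have $z_1(\kappa')\le z_1(n/16)\le\bar a_n$, and so
\begin{align*}
\bar a_n^{\eta'}Kz_1(\kappa')\le\bar a_n\,Kz_1(\kappa')^{\eta'}\lesssim\Lambda\,\bar a_n .
\end{align*}
The last step uses $\kappa'\ge K/32$ and $K/\Lambda\le(\log N)^{2/\vartheta}$. With \eqref{bad}, we get
\begin{align}\label{onbad}
\norm{\bar a_n^{\eta'}x_i}_{L^2(\mathcal B_n)}\lesssim Y\qquad(K\le N).
\end{align}
This completes the proof of \eqref{prod}.

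Now combine \eqref{prod} with Proposition \ref{dec}{\bf(3)}, Lemma \ref{duh}{\bf(3)} and \eqref{small}. Since $z_1(\kappa)\gtrsim K^{-\sigma}$, \eqref{key} and \eqref{key2} give
\begin{align*}
X_K(u_{K,\kappa})/b_K\in\big[C+o(1)Y;\ o(1)Kz_1(\kappa)\big],\qquad K\ge K_0 .
\end{align*}
Hence $Y\le C+o(1)Y$, and $Y\lesssim1$.

\smallskip\noindent{\bf Step 2: square integrability.}
Let $Y_2,Y_3<\infty$ be the least numbers such that, for all $K\ge4\Lambda$ and $K/2\le\kappa\le2K$,
\begin{align*}
\norm{X_K(u_{K,\kappa})}_{L^2_t}\le Y_2Kb_Kz_2(\kappa),\qquad Z_K\le Y_3K^{1+3\sigma}b_Kz_2(K).
\end{align*}
For $K<K_0$ both inequalities hold with bounded constants, so let $K\ge K_0$. Note that $Kz_2(\kappa)\gtrsim1$. The function $J^{3\sigma}z_2(J)$ is decreasing on $J\ge\Lambda$ up to a constant factor. So Lemma \ref{zl}{\bf(2)} gives
\begin{align}\label{Zs}
Z_K^*+Z_{K/4}^*\lesssim Y_3K^{1+3\sigma+20\vartheta}b_Kz_2(2K).
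\end{align}

For a principal term, $\norm{x_i}_{L^2_t}\le Y_2Kz_2(\kappa')$. If $K>N$, use Lemma \ref{zl}{\bf(1)}. If $K\le N$, use Lemma \ref{zl}{\bf(3)} outside $\mathcal B_n$ and \eqref{onbad} on $\mathcal B_n$. In both cases
\begin{align*}
\norm{\bar a_n^{\eta'}x_i}_{L^2_t}\lesssim(1+Y_2)Kz_2(\kappa).
\end{align*}
Insert this and \eqref{Zs} in \eqref{key} and \eqref{key2}, as in Step 1. We obtain
\begin{align}\label{Y2}
Y_2\lesssim1+o(1)(Y_2+Y_3).
\end{align}

To estimate $Z_K$, apply Duhamel's formula to $u_K$, and this time split $V$ at $L\sim K^\sigma$. By Lemma \ref{pot}, $\norm{P_{\le L}V}_\infty\lesssim K^{2\sigma+\alpha}$. By Lemma \ref{kato} and Minkowski's inequality, the free term and the low part of $V$ contribute $O(K^{3\sigma}b_K)$. Apply Lemma \ref{duh}{\bf(1)} to all the terms of Proposition \ref{dec}. This gives
\begin{align*}
Z_K\lesssim K^{3\sigma}b_K+K^{3\alpha-\sigma/20}Z_K^*+(\log K)\,Y_2Kb_Kz_2(K/32).
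\end{align*}
Since $3\alpha+20\vartheta<\sigma/20$, \eqref{Zs} and Lemma \ref{zl}{\bf(2)} yield $Y_3\lesssim1+o(1)Y_3+Y_2$. Together with \eqref{Y2}, this shows that $Y_2+Y_3\lesssim1$.

\smallskip\noindent{\bf Step 3: conclusion.}
Let $K\ge2^{-10}N$. Then $Kz_2(K/2)\lesssim1$, by Lemma \ref{zl}{\bf(1)}. Hence $\norm{X_K(u_K)}_{L^2_t}\lesssim b_K$ and $Z_K\lesssim K^{3\sigma}b_K$. The first bound proves the proposition for $\nu\ge K^{1-\beta}$. The second proves it for smaller $\nu$, because $3\sigma\le\beta/8$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

\subsection{Almost conservation}\label{ss71}
Define
\begin{align*}
\mathcal Q_\mu(f_1,f_2;f_3,f_4)=\mu^{\gamma-d}\int_0^T\!\!\int_{\T^d}\prod_{j=1}^4[f_j]_\mu\,dx\,dt .
\end{align*}
By \eqref{ker} and \eqref{loc1}, this bounds $\int_0^T|\int(W_\mu*(g_1\bar g_2))g_3\bar g_4\,dx|\,dt$ up to a constant, for every ordering $g_1,\dots,g_4$ of the four functions.

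\begin{lem}\label{quad}
Let $\mu\le K$. Suppose that
\begin{align}
\norm{m_\nu(f_j)}_{L^2_t}&\lesssim(K/\nu)^{1/8}b_K&&(j=1,2,\ \nu\le K),\label{q1}\\
\norm{P_Jf_j}_{L^\infty_tL^2_x}&\lesssim(1+J/\mu)^{1/2}b_J&&(j=3,4,\ J\ge1).\label{q2}
\end{align}
Then $\mathcal Q_\mu(f_1,f_2;f_3,f_4)\lesssim A_\mu(K/\mu)^{1/4}b_K^2$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{quad}]
Let $\bar J=\min(J,\mu)$. By \eqref{loc1}, \eqref{loc2} and \eqref{mkw},
\begin{align*}
\norm{[f_1]_\mu[f_3]_\mu}_{L^2_{t,x}}\lesssim\sum_J(1+J/\mu)^{1/2}b_J\bar J^{d/2-1}(K/\bar J)^{1/8}b_K\lesssim b_\mu\mu^{d/2-1}(K/\mu)^{1/8}b_K .
\end{align*}
The sum is geometric on both sides of $J=\mu$, by \eqref{slow} and $d\ge5$. Multiply this by the same bound for $f_2$ and $f_4$.
\end{proof}

\begin{prop}[Increments]\label{inc}
Assume \eqref{boot}, and let $v=P_{\le N}u$. Then, for $K\ge N$,
\begin{align*}
\int_0^T\Big|\frac d{dt}\norm{u_K}_2^2\Big|\,dt\lesssim A_Kb_K^2,\qquad\int_0^T\Big|\frac d{dt}E(v)\Big|\,dt\lesssim A_NN^2b_N^2 .
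\end{align*}
\end{prop}

\begin{proof}[Proof of Proposition \ref{inc}]
Let $y=N^{-2}\partial_tv$. By the equation, \eqref{PF} and \eqref{slow},
\begin{align}\label{yb}
\norm{y_J}_2\lesssim(J/N)^2(1+A_J)b_J\lesssim(J/N)b_J,\qquad y_J=0\quad(J>2N).
\end{align}
Let $f$ be $u$ or $y$, possibly with a multiplier of bounded $\norm\cdot$ norm applied. Then $f$ satisfies \eqref{q2} for every $\mu$. For $K\ge N/8$, the function $P_{>K/16}f$ satisfies \eqref{q1}. For $u$ this follows by summing Proposition \ref{smooth} over dyadic pieces. For $y$ we also use the equation and \eqref{PF}.

We record two consequences for functions $f,g,f_1,\dots,f_4$ of this kind. First, let $\mu\ge N/8$. A product of two functions cut off by $P_{\le\mu/16}$ is annihilated by $W_\mu*$. So we may put $P_{>\mu/16}$ on one factor of $f_1\bar f_2$ and on one factor of $f_3\bar f_4$. Lemma \ref{quad} with $K=\mu$ gives
\begin{align}\label{big}
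\int_0^T\Big|\int(W_\mu*(f_1\bar f_2))f_3\bar f_4\,dx\Big|\,dt\lesssim A_\mu b_\mu^2 .
\end{align}

Second, let $K\ge N$ and $\mu\le K/16$, and let $\Pi$ be $P_K^2$ or $P_{\le K}$. The form $\langle[\Pi,V_\mu]f,g\rangle$ is unchanged if we apply $P_{>K/16}$ to $f$ and $g$. Its kernel contains the factor
\begin{align*}
|V_\mu(x)-V_\mu(x')|\lesssim\mu|x-x'|(1+\mu|x-x'|)^{10d}\mu^{\gamma-d}[u]_\mu(x)^2 ,
\end{align*}
and the kernel of $\Pi$ decays rapidly at scale $1/K$. Therefore
\begin{align}\label{comm}
\int_0^T|\langle[\Pi,V_\mu]f,g\rangle|\,dt\lesssim\frac\mu K\mathcal Q_\mu(P_{>K/16}f,P_{>K/16}g;u,u)\lesssim(\mu/K)^{3/4}A_\mu b_K^2 .
\end{align}

We have $\frac d{dt}\norm{u_K}_2^2=2\sum_\mu\operatorname{Im}\langle V_\mu u,P_K^2u\rangle$. Since $V_\mu$ is real, each term is a commutator. Use \eqref{comm} for $\mu\le K/16$ and \eqref{big} for $\mu\ge K/8$. Both sums are $O(A_Kb_K^2)$, by \eqref{slow}.

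For the energy, the equation $i\partial_tv=-\Delta v+P_{\le N}F(u)$ gives
\begin{align*}
\frac d{dt}E(v)=-2N^2\sum_\mu\operatorname{Re}\big\langle P_{\le N}(V_\mu u)-(W_\mu*|v|^2)v,\,y\big\rangle .
\end{align*}
By \eqref{big}, the terms with $\mu\ge N/8$ contribute $O(N^2A_Nb_N^2)$. For $\mu\le N/16$ write
\begin{align*}
P_{\le N}(V_\mu u)-(W_\mu*|v|^2)v=[P_{\le N},V_\mu]u+\Big(W_\mu*\operatorname{Re}\big((u-v)\overline{P_{>N/16}(u+v)}\big)\Big)v .
\end{align*}
This identity holds because $u-v$ has spectrum in $|\xi|\ge N$. The commutator is covered by \eqref{comm}. By \eqref{yb}, the function $(N/\mu)^{1/2}y$ satisfies \eqref{q2}. So the pairing of the second term with $y$ is bounded in $L^1_t$ by
\begin{align*}
\mathcal Q_\mu\big(u-v,P_{>N/16}(u+v);v,y\big)\lesssim(\mu/N)^{1/4}A_\mu b_N^2\le(\mu/N)^{1/4-\alpha}A_Nb_N^2 .
\end{align*}
Summing over $\mu$ completes the proof.
\end{proof}

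\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal and iteration, it suffices to construct the solution on $[0,1]$ for each $u_0\in H^s\setminus\{0\}$. Let $u^n$ be the maximal $H^{10d}$ solution with datum $P_{\le n}u_0$.

Put $v_0=P_{\le N}P_{\le n}u_0$. The definition of $c_K$ gives $\norm{v_0}_{H^1}^2+\norm{u_0}_2^2\lesssim c_N^2N^\alpha$. By \eqref{W}, Sobolev embedding and interpolation,
\begin{align*}
\int(W*|v_0|^2)|v_0|^2\,dx\lesssim\norm{v_0}_{H^{\gamma/4}}^4\le\norm{u_0}_{H^s}^2\norm{v_0}_{H^1}^2 .
\end{align*}
Hence $E(v_0)+\norm{u_0}_2^2\le C_0c_N^2N^\alpha$, where $C_0$ is independent of $n$, $N$ and $B$.

Suppose that $u=u^n$ satisfies \eqref{boot} on $[0,T]$ for some $T\le1$. By Proposition \ref{inc}, \eqref{small} and conservation of mass, for $t\le T$,
\begin{align*}
E(P_{\le N}u(t))+\norm{u(t)}_2^2\le(C_0+o(1))c_N^2N^\alpha,\qquad\norm{u_K(t)}_2^2\le(B^{-2}+o(1))b_K^2\quad(K\ge N).
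\end{align*}
Since $w\ge0$, the potential energy is nonnegative. So for $K\le N/2$ the first bound gives $K^2\norm{u_K(t)}_2^2\le C_1(C_0+o(1))c_N^2N^\alpha$, where $C_1$ depends only on the torus.

Fix $B\ge4$ with $B^2\ge8C_0C_1$. Then fix a sufficiently large $N$ that satisfies \eqref{good}. With these choices, \eqref{boot} improves to $\norm{u_K(t)}_2\le b_K/2$ for all $K$. This improved bound holds at $t=0$. The function $\sup_K\norm{u^n_K(t)}_2/b_K$ is continuous in $t$, because $\inf_KKb_K>0$. By continuity, as long as $u^n(t)$ exists and $t\le1$, it lies in
\begin{align*}
\mathcal K=\{f:\norm{f_K}_2\le b_K\text{ for all }K\}.
\end{align*}
This set does not depend on $n$. It is compact in $H^s$, since $\sum_KK^{2s}b_K^2<\infty$.

Proposition \ref{lwp} with $r=10d$ gives a time step $T_0$ that is valid on all of $\mathcal K$. So each $u^n$ exists on $[0,1]$. Applying the Lipschitz bound on finitely many steps shows that $(u^n)$ is a Cauchy sequence in $X^s([0,1])\cap C([0,1];H^s)$. By Lemma \ref{tri}, its limit is a solution with datum $u_0$. Uniqueness, continuous dependence and persistence of regularity follow from Proposition \ref{lwp}, applied along the compact orbit $u([0,1])$.
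\end{proof}

\appendix
\section{Proof of Lemma \ref{low}}\label{app}

Since $w(0)=0$, we can write $P_{\le L}V=\sum_{0<|k|\le2L}v_k(t)e^{ik\cdot x}$. The mass bound gives $|v_k|\lesssim|k|^{\gamma-d}$. The continuity equation gives $|v_k'|\lesssim|k|^{\gamma-d+2}\norm u_{H^{1/2}}^2$, and $\norm u_{H^{1/2}}^2\lesssim A_1\le K^\alpha$ by \eqref{slow}. Therefore
\begin{align}\label{wien}
\sum_k\norm{v_k}_{L^\infty_t}\lesssim K^{4\beta},\qquad\sum_k\norm{v_k'}_{L^\infty_t}\lesssim K^{7\beta}.
\end{align}

Let $\Pi=S_{K,\kappa}P_K$. By \eqref{lh}, we may replace $u$ by $\tilde u=\sum_{K/4\le J\le4K}u_J$. Put $\mathcal L=i\partial_t+\Delta$ and $\Theta=K^{1/2}$, and define
\begin{align*}
\Omega_k(\xi)=\sum_j\theta_j(2k_j\xi_j+k_j^2),\qquad\chi_k=\chi(\Omega_k(D)/\Theta),\qquad \Gamma_k=\frac{1-\chi(\Omega_k(D)/\Theta)}{\Omega_k(D)} .
\end{align*}
The function $(1-\chi(r))/r$ lies in $H^1(\R)$, so its Fourier transform is integrable. By \eqref{aff}, $\norm{\Gamma_k}\lesssim\Theta^{-1}$.

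We have $\mathcal L(e^{ik\cdot x}f)=e^{ik\cdot x}(\mathcal Lf-\Omega_k(D)f)$. With $\phi=\sum_kv_ke^{ik\cdot x}\Gamma_k\tilde u$, this gives
\begin{align*}
(P_{\le L}V)\tilde u=\sum_kv_ke^{ik\cdot x}\chi_k\tilde u+i\sum_kv_k'e^{ik\cdot x}\Gamma_k\tilde u-\mathcal L\phi+\sum_kv_ke^{ik\cdot x}\Gamma_k\mathcal L\tilde u .
\end{align*}
We apply $\Pi\D$ to the four terms in turn.

\smallskip\noindent{\bf The resonant term.}
The function $e^{ik\cdot x}\chi_k\tilde u$ is fixed by the multiplier $\Pi_k=\chi(\Omega_k(D-k)/2\Theta)$, and $\norm{\Pi_k}\lesssim1$. Since $k\ne0$, the support of its symbol contains $O(\mu^{d-1}\Theta)$ lattice points of any cube of side $\mu$.

Let $Q$ be a cube of side $1/\mu$. Majorize $\mathbf 1_Q$ by the modulus of a trigonometric polynomial of degree at most $\mu$ and $L^2$ norm $O(\mu^{-d/2})$. Decompose $f$ into frequency cubes of side $\mu$, as in the proof of Lemma \ref{disp}, and use the Cauchy--Schwarz inequality on each. This gives
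\begin{align*}
\norm{\mathbf 1_Q\Pi_kf}_2^2\lesssim(\Theta/\mu)\norm f_2^2 .
\end{align*}
So for $\mu\ge K^{1-\beta}$, Lemma \ref{kato} applies to every weight at scale $\mu$, with $\Pi_k$ and $\ee\lesssim K^{\beta-1/2}$. By Minkowski's inequality and \eqref{wien}, the resonant term contributes
\begin{align*}
\lesssim K^\sigma K^{(\beta-1/2)/20}K^{4\beta}b_K\le b_K
\end{align*}
in $L^2_t$. We put it in $G$.

\smallskip\noindent{\bf The term with $v_k'$.}
Its norm in $L^1_tL^2_x$ is $O(K^{7\beta-1/2}b_K)$. By \eqref{free} and Minkowski's inequality, it also goes in $G$.

\smallskip\noindent{\bf The boundary terms.}
We have $\D\mathcal L\phi=i(\phi(t)-U(t)\phi(0))$. The free part goes in $G$, by \eqref{free}. For $\mu\le K$,
\begin{align*}
m_\mu(\Pi\phi)\lesssim\ell_KK^{4\beta-1/2}m_\mu(\tilde u),\qquad m_\mu(\tilde u)\lesssim Kb_K,\qquad\norm{m_\mu(\tilde u)}_{L^2_t}\lesssim Z_{K/4}^* .
\end{align*}
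So $X_K(\Pi\phi)$ satisfies both bounds required of $R$.

\smallskip\noindent{\bf The term with $\mathcal L\tilde u$.}
Apply Proposition \ref{dec} to each $P_JF(u)$ with $K/4\le J\le4K$, taking $\kappa=J/2$ and cutoff $0$ in place of $L$. This gives $\mathcal L\tilde u=\sum_i\Pi_i(h_if_i)$. Moving a multiplier past $e^{ik\cdot x}$ translates its symbol and preserves the total variation of its kernel. Hence
\begin{align*}
\Pi\,v_ke^{ik\cdot x}\Gamma_k\Pi_i(h_if_i)=\Pi_{k,i}\big(h_i\,v_ke^{ik\cdot x}f_i\big),\qquad\norm{\Pi_{k,i}}\lesssim K^\alpha\Theta^{-1},
\end{align*}
where the symbol of $\Pi_{k,i}$ is supported in $|\xi|\ge K/2$. Use parts {\bf(1)} and {\bf(2)} of Lemma \ref{duh} with $\ee=1$. Sum in $i$ by Proposition \ref{dec}{\bf(1)} and in $k$ by \eqref{wien}. The contribution is $O(K^{5\beta-1/2}Kb_K)$ in $L^\infty_t$ and $O(K^{5\beta-1/2}Z_{K/4}^*)$ in $L^2_t$, so it goes in $R$. This proves Lemma \ref{low}. \qed

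\end{document}
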